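\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\maf}{\textup{MAF}\xspace}
\newcommand{\maaf}{\textup{MAAF}\xspace}
\newcommand{\dfvs}{\textup{DFVS}\xspace}
\newcommand{\mh}{\textup{MH}\xspace}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the approximation bounds\\ for nonbinary agreement forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agreement forest divides the taxa of two rooted phylogenetic trees into groups on which the trees do not contradict each other. The Maximum Agreement Forest problem (\maf) seeks one with as few groups as possible, and its acyclic variant (\maaf) also forbids cyclic ancestry among the groups. Van Iersel, Kelk, Leki\'c and Stougie proved that a $c$-approximation for nonbinary \maf and a $d$-approximation for Directed Feedback Vertex Set (\dfvs) give a $d(c+3)$-approximation for nonbinary \maaf. We give a short proof of a stronger statement: the \dfvs algorithm alone gives a $\max\{3,2d\}$-approximation. We cut the taxon set greedily along conflicting clusters and then solve one unweighted \dfvs instance. With one more lemma, the same greedy step gives a 3-approximation and an $O(4^k\poly(n))$ time exact algorithm for nonbinary \maf, where $n$ is the number of taxa and $k$ is the optimum.
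\end{abstract}

\section{Introduction}

\emph{Background.} A rooted phylogenetic tree describes how a set of species, or \emph{taxa}, descends from a common ancestor~\cite{SS}. Trees inferred from different genes often disagree, and agreement forests measure by how much. When the data do not determine the order of some branchings, the tree has vertices with more than two children, which may be resolved in any way. This is the \emph{nonbinary} setting of this article.

\emph{rSPR distance and Maximum Agreement Forests.} The problem \maf goes back to Hein et al.~\cite{Hein}. Up to a convention about the root, its optimum for binary trees is the rooted subtree prune and regraft (rSPR) distance~\cite{BS}. Binary \maf has several 3-approximations, among them those of~\cite{BMS,WBZ13}, and also a 2-approximation~\cite{Olver}. For nonbinary trees, van Iersel, Kelk, Leki\'c and Stougie~\cite{IKLS} gave a 4-approximation and an $O(4^k\poly(n))$ time exact algorithm. Whidden, Beiko and Zeh~\cite{WBZ16} obtained ratio~3 and time $O(2.42^kn)$. Both articles analyse the possible positions in one tree of leaves that are siblings in the other.

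\emph{Hybridization number and Maximum Acyclic Agreement Forests.} The optimum of \maaf is the least number of reticulations in a network that displays both trees~\cite{Baroni,LS}. Kelk et al.~\cite{CK} showed that approximating it is essentially as hard as approximating \dfvs, and that a $d$-approximation for \dfvs gives ratio $6d$ for binary trees. Starting from a $c$-approximate solution to \maf improves this to $d(c+1)$~\cite{practical}. The main theorem of~\cite{IKLS} is the ratio $d(c+3)$ for nonbinary trees. We know of no other proof of it.

That proof has two parts. The first compares an approximate solution to \maf with an unrelated optimal solution to \maaf. It makes the former maximal, splits it by a marking procedure guided by the latter, and bounds the number of components that can share a vertex in both trees. The second part models the cheapest way to remove all cycles by a weighted \dfvs instance, which requires a labelling of the trees and a normal form for feedback vertex sets.

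In this article we avoid both parts. We build the agreement forest ourselves, by cutting along clusters of either tree. An optimal acyclic forest can follow every such cut, and in each greedy step it already contains one of the separations that we make (Lemma~\ref{lem:cell}). So there are no unrelated forests to compare. This saves enough that a crude, unweighted reduction to \dfvs suffices, and the final ratio is $\max\{3,2d\}$. The proof deals only with sets of taxa, and vertex degrees play no role in it.

Several ingredients come from earlier work. Breaking the cycles of an agreement forest by a feedback vertex set is the plan of~\cite{CK,practical,IKLS}. Our two kinds of conflict are the overlapping components and incompatible triples of~\cite{BMS}. Charging three cuts to a unit decrease of the remaining optimum is the method of~\cite{BMS,WBZ13}, and the exact \maaf algorithm of~\cite{WBZ13} also postpones cycles to a second phase. Partitions are refined along clusters in~\cite{Olver}, overlaps are branched on in~\cite{Mestel}, and a measure of progress that allows cuts in both trees is used in~\cite{Shi18,Shi26}. The final calculation is of local-ratio type~\cite{BE}. What we add is the step that cuts along two crossing clusters at once, and the use of one budget for both phases.

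\section{Preliminaries and statement of results}

Let $X$ be a set of $n$ taxa. By a \emph{tree} we mean a rooted tree with leaf set $X$ in which every other vertex has at least two children. For nonempty $B\subseteq X$, let $T(B)$ be the smallest subtree of $T$ that connects $B$, and let $T|B$ be obtained from $T(B)$ by suppressing vertices with one child. A \emph{refinement} of a tree is one from which it can be obtained by contracting edges. Two trees $T_1$ and $T_2$ are fixed throughout.

We call the blocks of a partition of $X$ its \emph{components}. A partition $\cF$ \emph{refines} a partition $\cP$ if each component of $\cF$ lies in a component of $\cP$. As in~\cite{IKLS}, a partition $\cF$ is an \emph{agreement forest} if
\begin{itemize}
\item for $i=1,2$, the subtrees $T_i(F)$ with $F\in\cF$ are pairwise edge-disjoint; and
\item for each $F\in\cF$, the trees $T_1|F$ and $T_2|F$ have a common refinement.
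\end{itemize}
Its \emph{inheritance graph} $IG(\cF)$ has vertex set $\cF$. There is an edge $(F,F')$ if, for some $i$, a directed path in $T_i$ leads from the root of $T_i(F)$ to the root of $T_i(F')$ and uses an edge of $T_i(F)$. The forest is \emph{acyclic} if $IG(\cF)$ has no directed cycle.

\noindent{\bf Problem:} Nonbinary \maf (respectively, Nonbinary \maaf)\\
{\bf Instance:} Trees $T_1$ and $T_2$ on $X$.\\
{\bf Solution:} An agreement forest (respectively, an acyclic agreement forest) $\cF$.\\
{\bf Objective:} Minimize $|\cF|-1$.

\noindent{\bf Problem:} \dfvs\\
{\bf Instance:} A digraph $D$.\\
{\bf Solution:} A \emph{feedback vertex set}, that is, a set $S$ of vertices such that $D-S$ is acyclic.\\
{\bf Objective:} Minimize $|S|$.

We now restate the definitions in terms of sets. A \emph{cluster} is the set of leaves below a vertex of $T_1$ or $T_2$, so there are fewer than $4n$ clusters. A set $K$ \emph{splits} a set $B$ if $B\cap K$ and $B\setminus K$ are nonempty. Sets $K$ and $L$ \emph{cross in} $B$ if
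\[
B\cap K\cap L,\qquad (B\cap K)\setminus L,\qquad (B\cap L)\setminus K
\]
are all nonempty. A partition can have two kinds of \emph{conflict}:
\begin{itemize}
\item an \emph{overlap}, where a cluster splits two components;
\item a \emph{crossing}, where two clusters cross in a component.
\end{itemize}

\begin{observation}\label{obs}
A partition $\cF$ is an agreement forest if and only if it has no conflict. In that case $(F,F')$ is an edge of $IG(\cF)$ if and only if some cluster splits $F$ and contains $F'$.
\end{observation}
\begin{proof}
The edge entering a vertex $v$ of $T_i$ lies in $T_i(F)$ exactly when the cluster of $v$ splits $F$. So edge-disjointness means that there is no overlap. The root of $T_i(F')$ is $v$ or a descendant of $v$ exactly when this cluster contains $F'$, which gives the statement about $IG(\cF)$. Finally, the clusters of $T_1|F$ and $T_2|F$ are the nonempty sets $K\cap F$ with $K$ a cluster. Two trees have a common refinement exactly when their clusters together are \emph{laminar}, i.e.\ pairwise nested or disjoint \cite[Theorem~3.5.2]{SS}. This means that no two clusters cross in $F$.
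\end{proof}

A cluster that splits $F$ and contains $F'$ is a \emph{witness} of the edge $(F,F')$. From now on we use Observation~\ref{obs} in place of the definitions.

The Minimum Hybridization problem (\mh) asks for a phylogenetic network that displays $T_1$ and $T_2$ and has minimum reticulation number. Its optimum equals that of \maaf, and an acyclic agreement forest $\cF$ can be converted in polynomial time into such a network with reticulation number at most $|\cF|-1$~\cite{Baroni,LS}. Approximation ratios for \maaf therefore carry over to \mh. (Those articles attach an extra taxon $\rho$ above the roots. This makes no difference: $\rho$ can be deleted from any acyclic agreement forest, and it can be added to any component of indegree~0 in $IG(\cF)$, since a cluster containing that component splits no component.)

Section~3 proves the main result.

\begin{theorem}\label{thm:maaf}
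A $d$-approximation for \dfvs gives a $\max\{3,2d\}$-approximation for Nonbinary \maaf, and hence for Nonbinary \mh. The algorithm calls the \dfvs algorithm once and otherwise takes polynomial time.
\end{theorem}

Section~4 recovers the results of~\cite{IKLS} on \maf, the first with the better ratio of~\cite{WBZ16}.

\begin{theorem}\label{thm:maf}
Nonbinary \maf has a polynomial-time 3-approximation.
\end{theorem}

\begin{theorem}\label{thm:fpt}
An instance of Nonbinary \maf with optimum $k$ can be solved in $O(4^k\poly(n))$ time.
\end{theorem}

For all $c,d\ge1$ we have $\max\{3,2d\}\le 3d<d(c+3)$. So Theorem~\ref{thm:maaf} contains the main theorem of~\cite{IKLS}.

\begin{corollary}
A $c$-approximation for Nonbinary \maf and a $d$-approximation for \dfvs give a $d(c+3)$-approximation for Nonbinary \maaf and Nonbinary \mh.
\end{corollary}

The \dfvs algorithm may be an exact solver, in which case the ratio is~3. Its ratio may also grow with the optimum. Even et al.~\cite{ENSS} find in polynomial time a feedback vertex set of size $O(\tau\log\tau\log\log\tau)$, where $\tau$ is the minimum size. Our \dfvs instance has $\tau\le2k$, where $k$ is the optimum of \maaf, so the polynomial-time $O(\log k\log\log k)$-approximation of~\cite{IKLS} follows as well.

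\section{Approximating nonbinary MAAF}

We first show that cutting along a cluster never increases the work that remains. We then remove all conflicts greedily, and finally remove the cycles by means of \dfvs. The following lemma is used in the first and the last of these steps.

\begin{lemma}\label{lem:cycle}
Let $\cA$ and $\cF$ be agreement forests such that $\cF$ refines $\cA$. If $IG(\cF)$ has a cycle, then $IG(\cA)$ has a cycle in which every edge has a witness that splits a component of $\cF$.
\end{lemma}
\begin{proof}
Let $F_1,\dots,F_t$ be a cycle of $IG(\cF)$, with indices modulo $t$. Let $K_j$ be a witness of $(F_j,F_{j+1})$, and let $F_j\subseteq A_j\in\cA$.

Suppose that all $A_j$ are the same component $A$. The cluster $K_{j+1}$ splits $F_{j+1}\subseteq K_j\cap A$ but does not cross $K_j$ in $A$. Hence $K_{j+1}\cap A\subsetneq K_j\cap A$ for every $j$, which is impossible around a cycle.

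So $A_j\ne A_{j+1}$ for some $j$. For every such $j$, the cluster $K_j$ splits $A_j$ and therefore does not split $A_{j+1}$. Since it meets $A_{j+1}$, it is a witness of $(A_j,A_{j+1})$. These edges form a closed walk in $IG(\cA)$, which contains the required cycle.
\end{proof}

If a cluster $K$ splits a component $B$ of a partition, then the \emph{cut} of $B$ along $K$ replaces $B$ by $B\cap K$ and $B\setminus K$. For an arbitrary partition $\cP$ of $X$, define
\[
\alpha(\cP)=\min\{\,|\cF|-|\cP| : \cF\text{ is an acyclic agreement forest that refines }\cP\,\}.
\]
The partition into singletons always qualifies, so $\alpha(\cP)$ is a nonnegative integer. The optimum of \maaf is $\alpha(\{X\})$. For use in Section~4, define $\mu(\cP)$ in the same way without the word ``acyclic''.

\begin{lemma}\label{lem:cut}
A cut turns an agreement forest into an agreement forest, and an acyclic one into an acyclic one. A cut of an arbitrary partition increases neither $\alpha$ nor $\mu$.
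\end{lemma}
\begin{proof}
Cut a component $F$ of an agreement forest along $K$. This creates no crossing. An overlap could only come from a cluster that splits both $F\cap K$ and $F\setminus K$, but such a cluster would cross $K$ in $F$. Acyclicity is preserved by Lemma~\ref{lem:cycle}.

Now let $\cP'$ arise from $\cP$ by a cut along $K$, and let $\cF$ attain $\alpha(\cP)$ or $\mu(\cP)$. At most one component of $\cF$ is split by $K$. Cut it along $K$ if it exists. The resulting forest refines $\cP'$ and has at most $|\cF|+1$ components, while $|\cP'|=|\cP|+1$.
\end{proof}

For each conflict of a partition $\cP$ we define its \emph{cells} and say how to \emph{resolve} it.
\begin{itemize}
\item If $K$ splits two components $B$ and $B'$, the cells are $B\cap K$ and $B'\cap K$. We resolve the overlap by cutting $B$ and $B'$ along $K$.
\item If $K$ and $L$ cross in a component $B$, the cells are $B\cap K\cap L$, $(B\cap K)\setminus L$, $(B\cap L)\setminus K$ and, if it is nonempty, $B\setminus(K\cup L)$. We resolve the crossing by replacing $B$ with the cells.
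\end{itemize}
Resolving a conflict adds two or three components. For a cell $Q$, let $\cP_Q$ be obtained from $\cP$ by only separating $Q$ from the rest of its component. Then $|\cP_Q|=|\cP|+1$, and the resolved partition can be reached from $\cP_Q$ by cuts along the clusters of the conflict.

\begin{lemma}\label{lem:cell}
Fix a conflict of $\cP$ and an agreement forest $\cF$ that refines $\cP$. Suppose that no cell is a union of components of $\cF$. Then the conflict is a crossing, say of $K$ and $L$ in $B$, and $\cF$ has a component $Y\subseteq B\cap L$ split by $K$ and a component $Z\subseteq B\cap K$ split by $L$. In particular, $Y$ and $Z$ form a cycle in $IG(\cF)$.
\end{lemma}
\begin{proof}
In the case of an overlap, $K$ would split a component of $\cF$ inside $B$ and another inside $B'$. So the conflict is a crossing.

Every cell is met by a component of $\cF$ that also meets another cell. Such a component lies in $B$ and is split by $K$ or $L$. One component cannot meet all cells, since $K$ and $L$ would cross in it. As each cluster splits at most one component, there are exactly two such components: $Y$, split by $K$ but not by $L$, and $Z$, split by $L$ but not by $K$.

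Choose $L'\in\{L,X\setminus L\}$ disjoint from $Y$, and $K'\in\{K,X\setminus K\}$ disjoint from $Z$. The set $B\cap K'\cap L'$ meets neither $Y$ nor $Z$, so it is not a cell and must be empty. Since $K$ and $L$ cross in $B$, this forces $K'=X\setminus K$ and $L'=X\setminus L$. Thus $Y\subseteq L$ and $Z\subseteq K$.
\end{proof}

It follows that \emph{resolving any conflict decreases $\alpha$}. Indeed, let $\cP'$ be the resolved partition and let $\cF$ attain $\alpha(\cP)$. Since $\cF$ is acyclic, Lemma~\ref{lem:cell} gives a cell $Q$ such that $\cF$ refines $\cP_Q$. Together with Lemma~\ref{lem:cut}, this yields
\begin{equation}\label{eq:step}
\alpha(\cP')\le\alpha(\cP_Q)\le\alpha(\cP)-1.
\end{equation}

The first phase of the algorithm starts from $\{X\}$ and resolves conflicts, in any order, until none is left. It takes polynomial time, since a conflict can be found by inspection and there are fewer than $n$ steps. Let $\cA$ be the resulting agreement forest, $r$ the number of steps, and $k$ the optimum of \maaf. Then
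\begin{equation}\label{eq:phase}
|\cA|-1\le 3r\qquad\text{and}\qquad 0\le\alpha(\cA)\le k-r.
\end{equation}

For the second phase we construct a digraph $D$. If a cluster $K$ splits a component $A$ of $\cA$, then $A$ is unique, and we call $\tr(K)=K\cap A$ the \emph{trace} of $K$. The vertices of $D$ are the distinct traces. For clusters $K$ and $L$ that have traces, $D$ has the edge $(\tr(K),\tr(L))$ whenever $K$ contains the component of $\cA$ that is split by $L$.

\begin{lemma}\label{lem:dfvs}
The digraph $D$ has a feedback vertex set of size at most $2\alpha(\cA)$. From any feedback vertex set $S$ of $D$, an acyclic agreement forest with at most $|\cA|+|S|$ components can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $\cF$ attain $\alpha(\cA)$, and let $S^*$ be the set of traces that are unions of components of $\cF$. If $A\in\cA$ consists of $p$ components of $\cF$, then the members of $S^*$ inside $A$ correspond to a laminar family of nonempty proper subsets of a $p$-element set. Such a family has at most $2(p-1)$ members, the number of edges of a rooted binary tree with $p$ leaves. Summing over $A$ gives $|S^*|\le2\alpha(\cA)$.

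Every trace $U\notin S^*$ splits some component $F_U$ of $\cF$. If $(U,U')$ is an edge of $D-S^*$, then some cluster with trace $U$ contains the component of $\cA$ in which $F_{U'}$ lies. This cluster splits $F_U$, so $(F_U,F_{U'})$ is an edge of $IG(\cF)$. As $IG(\cF)$ is acyclic, so is $D-S^*$.

For the second statement, start from $\cA$. For each $U\in S$, take a cluster with trace $U$ and, if it splits a component of the current forest, cut that component along it. By Lemma~\ref{lem:cut} we obtain an agreement forest $\cA'$ with at most $|\cA|+|S|$ components. Every member of $S$ is a union of components of $\cA'$, so a cluster that splits a component of $\cA'$ has its trace outside $S$. If $IG(\cA')$ had a cycle, the traces of the witnesses given by Lemma~\ref{lem:cycle} would therefore form a closed walk in $D-S$. Hence $\cA'$ is acyclic.
\end{proof}

Apply the $d$-approximation to $D$, and let $\cA'$ be the acyclic agreement forest computed from its output. By Lemma~\ref{lem:dfvs} and~\eqref{eq:phase},
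\[
|\cA'|-1\;\le\;|\cA|-1+2d\,\alpha(\cA)\;\le\;3r+2d(k-r)\;\le\;\max\{3,2d\}\,k.
\]
This proves Theorem~\ref{thm:maaf}.

\section{Nonbinary MAF}

Without acyclicity, the exceptional case of Lemma~\ref{lem:cell} does occur. For example, take $T_1=((a,b,c),d)$ and $T_2=(a,(b,c,d))$. The cells are $\{a\}$, $\{b,c\}$ and $\{d\}$, and none of them is a union of components of the agreement forest $\{\{a,b\},\{c,d\}\}$. However, moving $c$ to the other component repairs this at no cost. We show that such a move is always available for a suitable crossing. Both algorithms for \maf then follow.

\subsection{Approximation of nonbinary MAF}

Call a conflict of $\cP$ \emph{minimal} if it is an overlap, or if it is a crossing for which $|B\cap K\cap L|$ is smallest among all crossings of $\cP$. If $\cP$ has a conflict, then a minimal one can be found in polynomial time.

\begin{lemma}\label{lem:move}
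Every minimal conflict of $\cP$ has a cell $Q$ with $\mu(\cP_Q)\le\mu(\cP)-1$.
\end{lemma}
\begin{proof}
Let $\cF$ attain $\mu(\cP)$. We are done if some cell is a union of components of $\cF$. Otherwise let $K,L,B,Y,Z$ be as in Lemma~\ref{lem:cell}, and put $V=B\cap K\cap L$. Note that $V$ splits both $Y$ and $Z$. Obtain $\cF'$ from $\cF$ by replacing $Y$ and $Z$ with
\[
Y'=Y\setminus V\qquad\text{and}\qquad Z'=Z\cup(Y\cap V).
\]
Then $\cF'$ refines $\cP$ and $|\cF'|=|\cF|$. In $\cF'$, the cluster $K$ splits no component, and $L$ splits only $Z'\subseteq K$. So the cell $Q=(B\cap L)\setminus K$ is a union of components of $\cF'$. It remains to show that $\cF'$ has no conflict.

Call a cluster \emph{inner} if it splits $V$, and \emph{outer} otherwise. We claim that $J\cap B\subseteq V$ for every inner cluster $J$. The clusters $K$ and $L$ come from different trees, so by symmetry we may assume that $J$ comes from the same tree as $K$. As $J$ splits $K$, we have $J\subseteq K$. If $J\cap B\not\subseteq L$, then $J$ and $L$ cross in $B$ with $B\cap J\cap L\subsetneq V$, contrary to minimality. This proves the claim. Consequently an inner cluster misses $Y'$ and splits each of $Y$ and $Z$ that it meets. In particular, it meets at most one of $Y$ and $Z$.

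\emph{There is no overlap.} An inner cluster does not split $Y'$. If it splits $Z'$, then it splits $Y$ or $Z$, and hence no unchanged component. An outer cluster that splits $Y'$ splits $Y$. One that splits $Z'$ splits $Z$, because it treats all elements of $V$ alike and $Z$ already contains one. So no cluster splits two components of $\cF'$.

\emph{There is no crossing.} Only $Z'$ needs checking, so suppose that $J$ and $J'$ cross in $Z'$. If both are outer, then they cross in $Z$, again because $Z$ meets $V$. If both are inner, then they share an element of $Y$ or of $Z$. Hence $J\cap Z'$ and $J'\cap Z'$ lie in that same component of $\cF$, and $J$ and $J'$ cross there. If $J$ is inner and $J'$ is outer, then $J\cap Z'\subseteq V$ is contained in $J'$ or disjoint from it. Each case is a contradiction.
\end{proof}

Run the first phase of Section~3, always choosing a minimal conflict. Each step adds at most three components. By Lemmas~\ref{lem:cut} and~\ref{lem:move}, inequality~\eqref{eq:step} holds with $\mu$ in place of $\alpha$. So the number of steps is at most $\mu(\{X\})$, which is the optimum of \maf. This proves Theorem~\ref{thm:maf}.

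\subsection{An FPT algorithm for nonbinary MAF}

Consider the following search on a partition $\cP$ with a budget $b$. If $\cP$ has no conflict, return it. Otherwise, fail if $b=0$. If $b>0$, choose a minimal conflict and search on $\cP_Q$ with budget $b-1$ for each of its at most four cells $Q$.

Any partition returned is an agreement forest with at most $|\cP|+b$ components. By Lemma~\ref{lem:move} and induction on $b$, the search returns one whenever $\mu(\cP)\le b$. It takes $O(4^b\poly(n))$ time. Running it on $\{X\}$ with $b=0,1,2,\dots$ until it succeeds proves Theorem~\ref{thm:fpt}.

\section{Conclusions and open problems}

One greedy step on clusters accounts for all three theorems of~\cite{IKLS}, and it lowers the ratio for nonbinary \maaf from $d(c+3)$ to $\max\{3,2d\}$. For \maf we offer only a short proof, as the algorithms of~\cite{WBZ16} are faster.

Two questions remain. Can the factor~2 in Lemma~\ref{lem:dfvs} be removed by an equally simple construction? By~\eqref{eq:phase}, this would give the ratio $\max\{3,d\}$. Can the ratio~2 known for binary \maf~\cite{Olver} be reached for nonbinary trees by a better choice of cuts?

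\end{document}
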